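\documentclass{jfm}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathbb P}

\title[Low-order anomaly in turbulence]{Anomalous scaling of low-order structure functions: signed increments and the limit of vanishing order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Measured moments of absolute velocity increments depart from Kolmogorov's (1941) scaling even as their order tends to zero. However, the departure has not been tied to the equations of motion, and it has been suspected of being an effect of the absolute value. Here we address both points by inequalities that are uniform in the Reynolds number. For smooth stationary Navier--Stokes flows with large-scale forcing, we prove that the anomaly at one order between 0 and 2 is equivalent to the anomaly at all such orders, and to the vanishing in probability of the normalized local dissipation. As the order tends to zero the relation becomes exact: the relative departure accumulated down to the Kolmogorov scale equals the exponent with which the typical dissipation decays with the Taylor microscale Reynolds number. We also prove that the positive and negative parts of the longitudinal increment share their scaling exponents. For orders of at least 1 this follows from incompressibility. For lower orders it holds whenever the exponent is less than the order, and extends to transverse and vector increments. The low-order anomaly is therefore not produced by the absolute value, and its limit at order zero is a one-point property of the flow.
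\end{abstract}

\section{Introduction}

Let $w_r=e\cdot[u(x+re)-u(x)]$ be the longitudinal increment of a turbulent velocity $u$ over a distance $r$ along the unit vector $e$. Its moments are the structure functions. In the inertial range $\eta\ll r\ll L$, between the Kolmogorov and large scales, the third of them obeys
\begin{equation}
\av{w_r^3}=-\tfrac45\epsilon r,
\end{equation}
with $\epsilon$ the mean dissipation rate. The theory of Kolmogorov (1941), or K41, makes the moment of order $n$ proportional to $(\epsilon r)^{n/3}$. Measured exponents $\zeta_n$ differ from $n/3$ (Frisch 1995; Iyer \emph{et al.} 2020), and we write
\[
\Delta_n=\frac{\zeta_n-n/3}{n/3}
\]
for their relative departure.

High orders depend on rare events. Chen \emph{et al.} (2005) therefore examined $\av{|w_r|^n}$ for $-1<n\le2$, and found that $\Delta_n$ tends to about $0.16$ as $n\to0$. They proposed this limit as the place to seek a theory. They also left open the possibility that the effect belongs only to absolute values.

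Neither matter has been settled, to our knowledge. On the first, relations between increments and local dissipation rest on refined similarity (Kolmogorov 1962) or on a postulated viscous cut-off (Paladin \& Vulpiani 1987; Nelkin 1990; Schumacher \emph{et al.} 2007). On the second, Vainshtein \& Sreenivasan (1994), Sreenivasan \emph{et al.} (1996) and, at higher Reynolds numbers, Sreenivasan \emph{et al.} (2022) predict or report different exponents for the positive and negative parts of $w_r$. The distribution at one separation constrains the exponents through little more than H\"older's inequality (Frisch 1995; Hamzehloo 2026). Longitudinal and vector increments have been compared at order two (Drivas 2022) and, through fractional Korn inequalities, at orders above one (e.g.\ Harutyunyan \emph{et al.} 2023). Those results concern neither the separate signs nor the lowest orders.

In this paper we derive the missing relations. The dynamical part builds on the regularity estimates of Vasseur (2010), Choi \& Vasseur (2014) and Yang (2023). These show that an unforced flow is smooth on a small fraction of the Kolmogorov scale outside a set of small volume. That set may matter at high orders, but its effect on the exponents disappears as $n\to0$.

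Section 2 specifies the flows and averages. Section 3 states the results and then proves them. Section 4 relates them to the measurements and says what remains unproved.

\section{Velocity fields and averages}

\subsection{Homogeneous fields and angle-averaged moments}

For the kinematic results, $u$ is a homogeneous random field on $\mathbb R^3$ with $C^1$ realizations, and $\av{|u|^n}<\infty$ at the order considered. One periodic field, sampled at a uniformly distributed point, is an example. Isotropy is not assumed. Instead we draw a right-handed orthonormal frame $(e,e',e'')$ uniformly and independently of $u$, and include this draw in $\av{\cdot}$. This is the angle average used by Chen \emph{et al.} (2005).

With $\delta_ru=u(x+re)-u(x)$ and $w^\pm=\max(\pm w,0)$, we consider five structure functions:
\begin{equation}\label{five}
S_n^\pm=\av{(w_r^\pm)^n},\qquad S_{|n|}=\av{|w_r|^n},\qquad T_n=\av{|e'\cdot\delta_ru|^n},\qquad V_n=\av{|\delta_ru|^n}.
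\end{equation}
For $n>0$ each is at most $V_n$. A vector of length $r'\le Kr$, with $K\ge2$ an integer, is a sum of $K$ vectors of length $r$. Rotating this chain with the frame gives
\begin{equation}\label{chain}
V_n(r')\le K^{\max(1,n)}V_n(r).
\end{equation}

\subsection{Navier--Stokes flows with forcing}\label{flows}

For the dynamical results, $u$ is a statistically stationary ensemble of smooth solutions of
\begin{equation}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad\nabla\cdot u=\nabla\cdot f=0,
\end{equation}
in a periodic cube of any size, with $x$ uniform in the cube. No bound on their smoothness is assumed. The local dissipation is $\tilde\epsilon=\nu|\nabla u|^2$, and $0<\epsilon=\av{\tilde\epsilon}<\infty$. If $u'<\infty$ is the root-mean-square velocity, we put $L=u'^3/\epsilon$, so that $R_\lambda=\sqrt{15}\,(L/\eta)^{2/3}$.

We use Kolmogorov units, in which $\nu=\epsilon=\eta=1$, and assume in these units that
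\begin{equation}\label{force}
|\nabla^kf|\le1\qquad(k\ge1).
\end{equation}
For a band-limited force of scale $L$ and size $u'^2/L$, the left side is of order $(\eta/L)^{k+1/3}$, so this condition is mild. Finally, let
\[
G_n=\av{|\nabla u|^n}=\av{(\tilde\epsilon/\epsilon)^{n/2}}.
\]
Since $G_2=1$, we have $V_2(r)\le r^2$, and both $G_n$ and $V_n(1)$ lie in $(0,1]$ for $0<n\le2$. Constants denoted by $C$ may depend on the orders and exponents in a statement, but never on the flow.

\section{Results}

The first result compares increments at the Kolmogorov scale with gradients.

\begin{theorem}\label{dyn}
For every flow of \S\ref{flows},
\begin{align}
G_n&\le C\,V_n(1)^{\theta}&&\text{if }0<n<2,\quad 0<\theta<\theta_n=\frac{4-2n}{4-n},\label{dynA}\\
V_n(1)^{1/n}&\le C\,\big(G_q^{1/q}\big)^{1-2n/q}&&\text{if }0<2n<q\le1.\label{dynB}
\end{align}
\end{theorem}

The equations of motion are essential here. A shear wave of large wavenumber $k$ and amplitude proportional to $1/k$ has $G_n$ of order one and arbitrarily small increments. The next two results are kinematic.

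\begin{theorem}\label{sign}
There is an absolute constant $c$ such that, for every divergence-free homogeneous field, every $r>0$ and every $n\ge1$,
\begin{equation}
c^{-n}S_{|n|}(r)\le S_n^\pm(r)\le S_{|n|}(r).
\end{equation}
\end{theorem}

\begin{theorem}\label{low}
Let $0<n\le1$, and let $X,Y$ be any two of the five functions \eqref{five}. For every homogeneous field,
\begin{equation}\label{XY}
X(r)\le57\sum_{j\ge0}(j+1)2^{-jn}\,Y(2^jr).
\end{equation}
Suppose that $X(r)\le Ar^\zeta$ for all $r\ge r_0$, with $\zeta<n$. Then $Y(r)\le CAr^\zeta$ for $r\ge r_0$. At any $r\ge r_0$ where also $X(r)\ge A'r^\zeta$, we have $Y(r)\ge A''r^\zeta$, with $A''>0$ depending only on $A,A'>0$, $n$ and $\zeta$.
\end{theorem}

Now take a sequence of flows with $R_\lambda\to\infty$. According to K41, the moments \eqref{five} at fixed $r/\eta$ tend to positive constants in Kolmogorov units. The anomaly $\zeta_n>n/3$ makes them vanish instead.

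\begin{corollary}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(i)] One of $S_n^+(r)$, $S_n^-(r)$, $S_{|n|}(r)$ tends to zero, for one $n\in(0,2)$ and one fixed $r>0$.
\item[(ii)] At every fixed $r>0$, all five functions tend to zero for every $n\in(0,2)$, and $S_{|n|}$, $T_n$, $V_n$ tend to infinity for every $n\in(-1,0)$.
\item[(iii)] $\tilde\epsilon/\epsilon\to0$ in probability.
\end{enumerate}
\end{corollary}

To measure the rates, define for $0<n<2$
\begin{equation}\label{rates}
\bar\Delta_n=\liminf\frac{-2\log V_n(1)}{n\log R_\lambda},\qquad
\gamma_n=\liminf\frac{-2\log G_n}{n\log R_\lambda}.
\end{equation}
The first is the relative departure from K41 accumulated between $L$ and $\eta$: it equals $\Delta_n$ if $V_n(\eta)\approx u'^n(\eta/L)^{\zeta_n}$. The second is the decay exponent of the power mean of $\tilde\epsilon/\epsilon$ of order $n/2$. By H\"older's inequality both are non-increasing in $n$, so they have limits $\bar\Delta_0,\gamma_0\in[0,\infty]$ as $n\downarrow0$.

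\begin{corollary}\label{zero}
For every such sequence, $\gamma_n\ge\theta_n\bar\Delta_n$ and
\begin{equation}\label{identity}
\bar\Delta_0=\gamma_0 .
\end{equation}
Suppose that, for all small $n>0$, one of the five functions is at most $A_nu'^n(r/L)^{\zeta_n}$ for $r\ge\eta$, uniformly in $R_\lambda$, with $\zeta_n<n$. Then $\gamma_0\ge\limsup_{n\downarrow0}\Delta_n$. If a matching lower bound holds at a fixed multiple of $\eta$, then $\gamma_0=\lim_{n\downarrow0}\Delta_n$.
\end{corollary}

\subsection{Smoothness near the Kolmogorov scale}

We need a forced version of the estimates of Vasseur (2010) and Yang (2023), valid on a whole ball. The moving frame and the $L^{3/2}$ estimate in its proof are Vasseur's. Absorbing the harmonic pressure into a smooth velocity follows an idea of Wolf (2015).

\begin{lemma}\label{reg}
There are absolute constants $C,C_1,C_2,\dots$ such that, for each $0<\ell\le1$, outside an exceptional event of probability at most $C\ell^4$,
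\[
|\nabla^ku(x+y,t)|\le C_k\ell^{-k-1}\qquad\text{for all }|y|\le\ell/4,\ k\ge1 .
\]
\end{lemma}

Write $Q_R=B_R\times(-R^2,0]$. We use three published facts.
\begin{enumerate}
\item[(a)] In a periodic cube, $\int|\nabla^2p|\le C\int|\nabla u|^2$ (Coifman \emph{et al.} 1993; see also Yang 2023). By scaling, $C$ is independent of the size of the cube.
\item[(b)] Let $z$ be a suitable, for instance classical, solution in $Q_1$ of
\[
\partial_sz-\Delta z+a\cdot\nabla z+z\cdot\nabla a+z\cdot\nabla z+\nabla\Pi=0,\qquad\nabla\cdot z=\nabla\cdot a=0 .
\]
If $\|z\|_{L^3}+\|\Pi\|_{L^{3/2}}+\|a\|_{L^6}$ is below an absolute threshold, then $|z|\le C$ in $Q_{1/2}$ (Jia \& \v Sver\'ak 2014, Theorem 2.1).
\item[(c)] For a Navier--Stokes solution $v$ in $Q_{1/2}$, bounds on $\sup|v|$, $\iint|\nabla v|^2$ and the spatial derivatives of the force give bounds on every $\nabla^kv$ in $Q_{1/4}$. No bound on the pressure is needed (Serrin 1962; Lemari\'e-Rieusset 2016, chapter 13).
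\end{enumerate}

\emph{Proof of Lemma \ref{reg}.} Fix a smooth $\psi\ge0$ of unit mass supported in $B_1$. Let $\xi(\tau)$ solve
\[
\dot\xi=\int\psi(y)\,u(\xi+\ell y,\tau)\,dy,\qquad\xi(t)=x .
\]
With $\tau=t+\ell^2s$, put
\begin{gather*}
v(y,s)=\ell\,[u(\xi+\ell y,\tau)-\dot\xi],\qquad g(y,s)=\ell^3[f(\xi+\ell y,\tau)-f(\xi,\tau)],\\
P(y,s)=\ell^2p(\xi+\ell y,\tau)+\ell^3y\cdot[\ddot\xi-f(\xi,\tau)].
\end{gather*}
Then $(v,P)$ solves the Navier--Stokes equations with force $g$, and $\int\psi v\,dy=0$ for all $s$. By \eqref{force}, $g$ and its spatial derivatives are at most $4\ell^4$ on $Q_4$.

The map $x\mapsto\xi(\tau)$ preserves volume. Stationarity and (a) therefore show that
\[
J=\iint_{Q_4}\big(|\nabla v|^2+|\nabla^2P|\big)
\]
has mean at most $C\ell^4$. For an absolute $\delta>0$ chosen below, we take $\{J>\delta\}$ as the exceptional event. Its probability is at most $C\ell^4/\delta$. We may assume $\ell^4\le\delta$, since otherwise the whole space can be declared exceptional. Suppose then that $J\le\delta$, and call a quantity small if it has a bound that vanishes with $\delta$.

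The Poincar\'e--Sobolev inequality makes $v$ small in $L^2_sL^6_y(Q_4)$, so $v\cdot\nabla v$ is small in $L^1_sL^{3/2}_y$. Testing the equation against $\psi$ shows that $\int\psi\nabla P\,dy$ is small in $L^1_s$. The embedding $W^{1,1}\subset L^{3/2}$ then makes $\nabla P$ small in $L^1_sL^{3/2}_y(Q_4)$.

Multiply $v$ by a cut-off equal to 1 on $Q_3$ and vanishing near the bottom and side of $Q_4$. The product solves a heat equation whose source is small in $L^1_sL^{3/2}_y$. Hence $v$ is small in $L^\infty_sL^{3/2}_y(Q_3)$. As $\|v\|_3^3\le\|v\|_{3/2}\|v\|_6^2$ at each time, $v$ is small in $L^3(Q_3)$.

Write $P=P_1+H$, where $P_1=\partial_i\partial_j(-\Delta)^{-1}(1_{B_3}v_iv_j)$. By the Calder\'on--Zygmund inequality, $P_1$ is small in $L^{3/2}(Q_3)$. The remainder $H$ is harmonic in $B_3$, and is small in $L^1(Q_3)$ after subtraction of a function of time. Thus $F=g-\nabla H$ is divergence-free and small in $L^1_sC^4_y(Q_2)$. On $B_2$ it is the curl of $\int_0^1\sigma F(\sigma y,s)\times y\,d\sigma$. Cutting off this potential gives a divergence-free $\tilde F$, equal to $F$ on $Q_1$ and small in $L^1_sH^3(\mathbb R^3)$.

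Let $(a,\Pi_a)$ solve the Navier--Stokes equations on $\mathbb R^3$ with force $\tilde F$ and $a=0$ at $s=-1$. The standard estimate
\[
\frac{d}{ds}\|a\|_{H^3}\le C\|a\|_{H^3}^2+\|\tilde F\|_{H^3}
\]
shows that $a$ exists up to $s=0$ and is small in $L^\infty_sH^3$. Consequently $a$ is uniformly small and $\Pi_a$ is small in $L^\infty_sL^2_y$. In $Q_1$, the pair $z=v-a$, $\Pi=P_1-\Pi_a$ solves the system in (b). For $\delta$ sufficiently small we obtain $|v|\le C$ in $Q_{1/2}$. Fact (c) bounds $\nabla^kv(\cdot,0)$ on $B_{1/4}$, and rescaling gives the lemma. \hfill$\square$

\subsection{Recovering gradients from increments, and conversely}

We now prove Theorem \ref{dyn}. Difference and quadrature formulae of high order turn the smoothness in Lemma \ref{reg} into comparisons with almost no loss of exponent.

\emph{Proof of \eqref{dynA}.} Fix an integer $N\ge1$, and choose $c_1,\dots,c_N$ so that $h'(0)=\sum_jc_j[h(j)-h(0)]$ for all polynomials $h$ of degree at most $N$. If $N\rho\le\ell/4$, Taylor's formula gives, outside the exceptional event,
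\[
|(e\cdot\nabla)u(x)|\le C\rho^{-1}\sum_{j=1}^N|\delta_{j\rho}u|+C\rho^N\ell^{-N-2}.
\]
Take $\rho=\ell^{1+4/(Nn)}/(4N)$. The $n$th power of the last term is then at most $C\ell^{4-2n}$. By H\"older's inequality and $G_2=1$, the exceptional event contributes at most $(C\ell^4)^{1-n/2}$ to $G_n$, which is of the same order.

The average of $|(e\cdot\nabla)u|^n$ over $e$ is at least $|\nabla u|^n/C$, and \eqref{chain} gives $V_n(j\rho)\le CV_n(1)$. Therefore
\[
G_n\le C\big(\ell^{-n-4/N}V_n(1)+\ell^{4-2n}\big).
\]
The choice $\ell=V_n(1)^{1/(4-n+4/N)}\le1$ yields \eqref{dynA} with exponent $(4-2n)/(4-n+4/N)$. This exceeds any given $\theta<\theta_n$ when $N$ is large. \hfill$\square$

\emph{Proof of \eqref{dynB}.} Put $\ell=G_q^{n/q}\le1$. Divide the segment from $x$ to $x+e$ into $M=\lceil4/\ell^2\rceil$ pieces of length $\rho=1/M\le\ell^2/4$. Let $\mathcal E$ be the event that the initial point of some piece is exceptional in Lemma \ref{reg}. Then $\Prob(\mathcal E)\le CM\ell^4\le C\ell^2$. Its contribution to $V_n(1)$ is at most
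\[
V_2(1)^{n/2}\,\Prob(\mathcal E)^{1-n/2}\le C\ell .
\]

Outside $\mathcal E$, integrate $(e\cdot\nabla)u$ over each piece by the Newton--Cotes rule with $N+1$ nodes, where $N=\lceil1+1/n\rceil$. The total error is at most $C\rho^{N+1}\ell^{-N-3}\le C\ell^{N-1}\le C\ell^{1/n}$. Hence
\[
|\delta_1u|\le C\rho\sum_{\rm nodes}|\nabla u|+C\ell^{1/n}.
\]
There are at most $(N+1)M$ terms in the sum. Since $q\le1$, homogeneity gives
\[
\av{|\delta_1u|^q1_{\mathcal E^c}}\le C\rho^qMG_q+C\ell^{q/n}\le C\ell^{-2}G_q .
\]
By Jensen's inequality, $\mathcal E^c$ contributes at most $C(\ell^{-2}G_q)^{n/q}=C\ell^{1-2n/q}$ to $V_n(1)$. Adding the two contributions proves \eqref{dynB}. \hfill$\square$

\subsection{Positive and negative increments}

\emph{Proof of Theorem \ref{sign}.} Rescale so that $r=1$, and write $w(x,e)$ for the increment. An overbar denotes the average over $e$ at fixed $x$, and $\|\cdot\|_n=\av{|\cdot|^n}^{1/n}$. There is no net flux through a sphere, so $\overline w=0$. Thus
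\[
m(x):=\overline{w^+}=\overline{w^-}=\tfrac12\overline{|w|},\qquad\|m\|_n\le\|w^\pm\|_n .
\]
It suffices to bound $\|w\|_n$ by a multiple of $\|m\|_n$.

Let $\chi=(3/4\pi)1_{B_1}$ and $\varphi(y)=(15/8\pi)(1-|y|^2)^+$, both of unit mass. Let $E$ be the symmetric part of $\nabla u$. The divergence theorem, with $\nabla\cdot u=0$, gives
\begin{align*}
\overline{e_iw}&=\frac1{4\pi}\int_{B_1}u_i(x+y)\,dy-\frac{u_i(x)}3=\frac13(\chi*u-u)_i,\\
\overline{e_ie_jw}&=\frac1{4\pi}\int_{B_1}(y_iu_j+y_ju_i)(x+y)\,dy=\frac2{15}\,\varphi*E_{ij}.
\end{align*}
In the second line $u$ alone is evaluated at $x+y$, and the last step integrates by parts using $y_i=-\frac12\partial_i(1-|y|^2)$. It follows, pointwise and in operator norm, that
\begin{equation}\label{point}
|u-\chi*u|\le6m,\qquad|\varphi*E|\le15m .
\end{equation}

We next replace $\chi$ by $\varphi$ in the first bound. We claim that $\mathcal R=(1-\hat\varphi)/(1-\hat\chi)$ is the Fourier transform of a finite measure $\mu$. Both $1-\hat\varphi$ and $1-\hat\chi$ are entire functions of $|k|^2$, beginning with $|k|^2/14$ and $|k|^2/10$, and $1-\hat\chi>0$ for $k\ne0$. So $\mathcal R$ is smooth.

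Choose $\beta\in C_c^\infty$ equal to 1 near the origin, and $\beta_1\in C_c^\infty$ non-negative, positive at the origin and supported where $\beta=1$. Then
\[
\mathcal R=\beta\mathcal R+\frac{(1-\beta)(1-\hat\varphi)}{1-\hat\chi+\beta_1}.
\]
The first term is the transform of a Schwartz function. The denominator in the second is 1 plus the transform of an integrable function, and is bounded away from zero. Wiener's lemma proves the claim.

Hence $u-\varphi*u=\mu*(u-\chi*u)$. Minkowski's inequality and homogeneity give
\begin{equation}\label{resid}
\|u-\varphi*u\|_n\le6\|\mu\|\,\|m\|_n ,
\end{equation}
with $\|\mu\|$ the total variation. Finally,
\[
w(x,e)=e\cdot\delta_1(u-\varphi*u)+\int_0^1e\cdot(\varphi*E)(x+se)\,e\,ds .
\]
By \eqref{point} and \eqref{resid}, $\|w\|_n\le(12\|\mu\|+15)\|m\|_n$. This is the theorem, with $c=12\|\mu\|+15$. \hfill$\square$

For periodic fields and $n>1$, the classical Korn inequality bounds $\|\nabla\varphi*u\|_n$ by $C\|\varphi*E\|_n$. The same decomposition then gives
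\begin{equation}\label{onesided}
V_n(r)\le C\,S_n^\pm(r).
\end{equation}

Both hypotheses of Theorem \ref{sign} are needed. Let $h$ be a smoothed sawtooth of period $M\gg r$, rising with unit slope and falling over a distance $r$. For the compressible field $(h(x_1),0,0)$, the ratio $S_n^-/S_n^+$ is of order $(M/r)^{n-1}$. This is unbounded for $n>1$, so incompressibility cannot be dropped.

For $n<1$ the ratio tends to zero, and incompressibility does not prevent this. Let $h_\kappa$ be a smooth sawtooth of period $\kappa$ and size $O(\kappa)$. Give it unit slope except on a fraction $\kappa$ of each period, where its slope is $O(1/\kappa)$. The field
\[
\big(h(x_1)h_\kappa'(x_2),\,-h'(x_1)h_\kappa(x_2),\,0\big)
\]
is divergence-free. Its difference from $(h(x_1),0,0)$ has $n$th moment $O(\kappa^{1-n}+\kappa^n)$, which vanishes with $\kappa$. Below order one, a comparison must therefore involve more than one scale.

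\subsection{Orders below unity}

\emph{Proof of Theorem \ref{low}.} We first compare the signs. Let $w_a,w_b$ be the longitudinal increments over two consecutive collinear segments of length $r$. Each has the law of $w_r$, and their sum has the law of $w_{2r}$. Moreover,
\[
w_a^++w_b^+\le(w_a+w_b)^++w_a^-+w_b^- .
\]
Raise this to the power $n\le1$. By concavity, the left side is at least $2^{n-1}[(w_a^+)^n+(w_b^+)^n]$. On the right the $n$th power is subadditive. Averaging gives
\[
2^nS_n^+(r)\le S_n^+(2r)+2S_n^-(r).
\]
We iterate this, noting that the remainder vanishes because $S_n^+\le2\av{|u|^n}$. The same argument applies with the signs exchanged, so
\begin{equation}\label{step1}
S_{|n|}(r)\le3\sum_{j\ge0}2^{-jn}S_n^\pm(2^jr).
\end{equation}

We next compare components, using the rigidity of a triangular truss. Put $a,b=\frac12e\pm\frac{\sqrt3}2e'$, and consider the points
\[
x_1=x-re,\quad x_2=x,\quad x_3=x+re,\quad x_4=x-rb,\quad x_5=x+ra .
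\]
The seven pairs $12,23,45,14,24,25,35$ are at distance $r$. Let $w_{ij}=[u(x_j)-u(x_i)]\cdot(x_j-x_i)/r$ and $D=u(x_1)-2u(x_2)+u(x_3)$. Since $a+b=e$, collecting the coefficient of each $u(x_i)$ shows that
\begin{align}
e\cdot D&=w_{23}-w_{12},\nonumber\\
\tfrac{\sqrt3}2\,e'\cdot D&=\tfrac12(w_{12}+w_{23})-w_{45}-w_{14}+w_{24}+w_{25}-w_{35}.\label{truss}
\end{align}
The same identity holds with $e''$ in place of $e'$. Each $w_{ij}$ has the law of $w_r$, so
\[
\av{|D|^n}\le\Big(2+2\cdot7\cdot\tfrac2{\sqrt3}\Big)S_{|n|}(r)\le19\,S_{|n|}(r).
\]

For transverse increments, $e'\cdot D$ and $e''\cdot D$ are each a difference of two of them. Applying \eqref{truss} to the field $e''\times u$ expresses $e\cdot D$ through seven more. Hence also $\av{|D|^n}\le19\,T_n(r)$.

We return from second to first differences by the device of Marchaud (1927). The identity $u(x_2)-u(x_1)=\frac12[u(x_3)-u(x_1)]-\frac12D$ gives $V_n(r)\le2^{-n}V_n(2r)+\av{|D|^n}$. Iterating,
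\begin{equation}\label{step2}
V_n(r)\le19\sum_{j\ge0}2^{-jn}Z(2^jr),\qquad Z=S_{|n|}\ \text{or}\ T_n .
\end{equation}
Since $X\le V_n$, inequalities \eqref{step1} and \eqref{step2} prove \eqref{XY}.

The upper bound on $Y$ follows from \eqref{XY} with $X$ and $Y$ exchanged, the series being convergent for $\zeta<n$. For the lower bound, insert this upper bound in the terms $j>j_0$ of \eqref{XY}. Choose $j_0$, depending only on $A,A',n,\zeta$, so that these terms total at most $A'r^\zeta/2$. In the remaining terms use $Y(2^jr)\le2^jY(r)$, which holds for all five functions by subadditivity. This gives $Y(r)\ge A''r^\zeta$. \hfill$\square$

\subsection{The anomaly and its limit at vanishing order}

\emph{Proof of Corollary \ref{equiv}.} Under (i), one of $w_r^\pm$ tends to zero in probability. Its second moment is at most $r^2$, so its moment of order $3/2$ tends to zero. By \eqref{onesided} and \eqref{chain}, $V_{3/2}(1)\to0$. Then \eqref{dynA} gives $G_{3/2}\to0$, and (iii) follows.

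Under (iii), the bound $G_2=1$ implies $G_n\to0$ for all $0<n<2$. For $1\le n<2$ we have $V_n(r)\le r^nG_n$. For $0<n<1$ we have $V_n(r)\le V_1(r)^n$. For $n<0$, Jensen's inequality bounds each of $S_{|n|},T_n,V_n$ below by $V_1(r)^n$. This proves (ii), which contains (i). \hfill$\square$

The argument also shows that $V_n(r)/r^{n/3}\le(r^{2/3}G_1)^n$ for $0<n\le1$. Under (iii), K41 thus fails throughout the growing range $1\ll r/\eta\ll G_1^{-3/2}$.

\emph{Proof of Corollary \ref{zero}.} Taking logarithms in Theorem \ref{dyn} gives
\[
\gamma_n\ge\theta_n\bar\Delta_n,\qquad\bar\Delta_n\ge(1-2n/q)\gamma_q .
\]
Let $n\downarrow0$, so that $\theta_n\to1$, and then let $q\downarrow0$. This proves \eqref{identity}.

In Kolmogorov units, $u'^n(r/L)^{\zeta_n}$ is a constant times $R_\lambda^{-n\Delta_n/2}r^{\zeta_n}$. The assumed upper bound and Theorem \ref{low} give $V_n(1)\le CR_\lambda^{-n\Delta_n/2}$, so $\bar\Delta_n\ge\Delta_n$. A matching lower bound at fixed $r$ passes to $V_n(r)$, and then to $V_n(1)$ by \eqref{chain}. In that case $\bar\Delta_n=\Delta_n$. Both conclusions now follow from \eqref{identity}. \hfill$\square$

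The exponent $\gamma_0$ has a direct meaning. It is the supremum of the $\gamma\ge0$ for which
\[
\Prob\big(\tilde\epsilon>\epsilon R_\lambda^{-\gamma}\big)\le R_\lambda^{-\sigma}
\]
for some $\sigma>0$ and all large $R_\lambda$ (and is zero if there is none). Indeed, Markov's inequality gives this bound when $\gamma<\gamma_0$. Conversely, the bound implies $G_n\le R_\lambda^{-\gamma n/2}+R_\lambda^{-\sigma(1-n/2)}$, so that $\gamma_n\ge\gamma$ for small $n$.

\section{Discussion and conclusions}

Our main conclusion is the identity \eqref{identity}. At vanishing order, the accumulated anomaly of the increments and the decay exponent of the typical dissipation are the same number. This follows from the Navier--Stokes equations without a cascade model, refined similarity or any assumption on high moments. Rare events enter only through their probability, which is bounded in Lemma \ref{reg}.

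If the departure of $16\,\%$ found by Chen \emph{et al.} (2005) persists as $R_\lambda\to\infty$, then $\gamma_0\ge0.16$. The dissipation in all but a vanishing fraction of the volume must then fall below its mean by a factor $R_\lambda^{-0.16+o(1)}$ or smaller. Their value $\Delta_1\approx0.11$ similarly gives $\gamma_1\ge0.07$. These consequences can be tested without fitting an inertial range. The postulated multifractal cut-off (Nelkin 1990) ends the low-order power law above $\eta$, and predicts $\gamma_0=6\Delta_0/(4+\Delta_0)\approx0.23$, which is consistent with our bound.

The doubt about absolute values is also removed. Every measured exponent with $0<n\le1$ is less than $n$, so Theorem \ref{low} transfers the power law to each sign separately, and to transverse and vector increments. For $n\ge1$, Theorem \ref{sign} confines $S_n^-/S_n^+$ between $c^{-n}$ and $c^n$ at every separation and Reynolds number. The differences reported between the exponents of the two signs therefore cannot survive in an unlimited inertial range. We have not evaluated $c$, so this does not contradict slopes fitted over a finite range.

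Some limitations remain. We have not proved that the anomaly is non-zero. We have proved that it is equivalent to condition (iii) of Corollary \ref{equiv}, and deriving that condition from the equations is open. The dynamical results assume smooth solutions and the bound \eqref{force}. At negative orders we obtain the presence of the anomaly, but no formula for its exponents. Finally, we do not know whether $\theta_n$ is optimal for $n>0$; its limit as $n\to0$ cannot be improved when $0<\gamma_0<\infty$, by \eqref{identity}.

\begin{thebibliography}{}
\bibitem{a1} Chen, S. Y., Dhruva, B., Kurien, S., Sreenivasan, K. R. \& Taylor, M. A. 2005 \emph{J. Fluid Mech.} {\bf533}, 183; arXiv:nlin/0412001.
\bibitem{a2} Choi, K. \& Vasseur, A. 2014 \emph{Ann. Inst. H. Poincar\'e C} {\bf31}, 899.
\bibitem{a3} Coifman, R., Lions, P.-L., Meyer, Y. \& Semmes, S. 1993 \emph{J. Math. Pures Appl.} {\bf72}, 247.
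\bibitem{a4} Drivas, T. D. 2022 \emph{Phil. Trans. R. Soc. A} {\bf380}, 20210033.
\bibitem{a5} Frisch, U. 1995 \emph{Turbulence: The Legacy of A. N. Kolmogorov}. Cambridge University Press.
\bibitem{a6} Hamzehloo, A. 2026 arXiv:2612.26698.
\bibitem{a7} Harutyunyan, D., Mengesha, T., Mikayelyan, H. \& Scott, J. M. 2023 arXiv:2302.14588.
\bibitem{a8} Iyer, K. P., Sreenivasan, K. R. \& Yeung, P. K. 2020 \emph{Phys. Rev. Fluids} {\bf5}, 054605.
\bibitem{a9} Jia, H. \& \v Sver\'ak, V. 2014 \emph{Invent. Math.} {\bf196}, 233; arXiv:1204.0529.
\bibitem{a10} Kolmogorov, A. N. 1941 \emph{Dokl. Akad. Nauk SSSR} {\bf30}, 301 and {\bf32}, 16.
\bibitem{a11} Kolmogorov, A. N. 1962 \emph{J. Fluid Mech.} {\bf13}, 82.
\bibitem{a12} Lemari\'e-Rieusset, P. G. 2016 \emph{The Navier--Stokes Problem in the 21st Century}. CRC Press.
\bibitem{a13} Marchaud, A. 1927 \emph{J. Math. Pures Appl.} {\bf6}, 337.
\bibitem{a14} Nelkin, M. 1990 \emph{Phys. Rev. A} {\bf42}, 7226.
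\bibitem{a15} Paladin, G. \& Vulpiani, A. 1987 \emph{Phys. Rev. A} {\bf35}, 1971.
\bibitem{a16} Schumacher, J., Sreenivasan, K. R. \& Yakhot, V. 2007 \emph{New J. Phys.} {\bf9}, 89.
\bibitem{a17} Serrin, J. 1962 \emph{Arch. Rat. Mech. Anal.} {\bf9}, 187.
\bibitem{a18} Sreenivasan, K. R., Iyer, K. P. \& Vinodh, A. 2022 \emph{Phys. Rev. Res.} {\bf4}, L042002; arXiv:2208.05611.
\bibitem{a19} Sreenivasan, K. R., Vainshtein, S. I., Bhiladvala, R., San Gil, I., Chen, S. \& Cao, N. 1996 \emph{Phys. Rev. Lett.} {\bf77}, 1488.
\bibitem{a20} Vainshtein, S. I. \& Sreenivasan, K. R. 1994 \emph{Phys. Rev. Lett.} {\bf73}, 3085.
\bibitem{a21} Vasseur, A. 2010 \emph{Ann. Inst. H. Poincar\'e C} {\bf27}, 1189; arXiv:0904.2422.
\bibitem{a22} Wolf, J. 2015 \emph{Ann. Univ. Ferrara} {\bf61}, 149.
\bibitem{a23} Yang, J. 2023 arXiv:2308.09350.
\end{thebibliography}

\end{document}
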